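\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem*{conj}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{Cliques in diameter graphs in $\R^4$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kupavskii determined the largest numbers of edges, triangles and $4$-cliques in a diameter graph on $n$ vertices in $\R^4$ (the first two for large $n$). We give a short, self-contained proof of his theorem, based on one identity for the distance between two points as seen from a regular simplex. The part on $4$-cliques, which is Schur's conjecture, is proved in every dimension and in a stronger form: the incidence vectors of the $d$-cliques of a diameter graph in $\R^d$ are linearly independent. We also shorten the proof of V\'azsonyi's bound on three-dimensional spheres.
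\end{abstract}

\section{Introduction}

Borsuk \cite{Bor} asked whether every bounded set in $\R^d$ splits into $d+1$ pieces of smaller diameter. The answer is negative in high dimensions, already for finite sets \cite{KK}, and the finite case led to the study of the following graphs. A \textit{diameter graph in $\R^d$} has as its vertices finitely many points with all distances at most $1$, two of them being adjacent when their distance equals $1$. We allow graphs without edges, so that the class is closed under taking induced subgraphs.

A diameter graph on $n$ vertices has at most $n$ edges in the plane \cite{HP}. In $\R^3$ it has at most $2n-2$, as conjectured by V\'azsonyi and proved in \cite{Gr,Hep,St}. Write $D_d(l,n)$ for the largest number of $l$-cliques in such a graph in $\R^d$. For $d\ge4$ the function $D_d(2,n)$ is quadratic in $n$, and Swanepoel \cite{Sw2} found it exactly for large $n$. For larger cliques the central question was the following one, which was settled for $d=3$ in \cite{Sch}.

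\begin{conj}[Schur, see \cite{Sch}]
If $n>d\ge2$, then $D_d(d,n)=n$.
\end{conj}

The main theorem of Kupavskii \cite[Theorem 5]{Kup} gives $D_4(2,n)$ for $n\ge52$, $D_4(3,n)$ for large $n$, and Schur's conjecture for $d=4$. Its proof depends on three substantial results:
\begin{itemize}
\item an analogue of V\'azsonyi's bound on spheres, proved topologically in the same paper;
\item the theorem of Brass and van Wamelen \cite{Br,Wam} on unit distances in $\R^4$;
\item the theorem of Mori\'c and Pach \cite{MP} that Schur's bound holds if every two $d$-cliques have at least $d-2$ common vertices.
\end{itemize}
Another proof of Schur's conjecture for $d=4$ appears in \cite{BKP}. Kupavskii and Polyanskii \cite{KP} then proved it for all $d$ by verifying the hypothesis of Mori\'c and Pach. They use the geometry of Reuleaux simplices, a rotation procedure, and an induction through spheres that starts from the spherical theorem of \cite{Kup}.

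We prove all of Kupavskii's main theorem without any of these tools. The intersection property of $d$-cliques comes from estimating one inner product in two ways. The theorem of Mori\'c and Pach is replaced by a few lines of linear algebra. An angle sum replaces both the spherical theorem and the theorem of Brass and van Wamelen. The threshold $52$ drops to $45$ along the way.

Several ideas are borrowed. Splitting off a Lenz configuration with the K\H ov\'ari--S\'os--Tur\'an count, and bounding triangles through neighborhoods, follow \cite{Kup}. Sorting the vertices of one clique by the sides of the hyperplane of another is done in \cite{Kup,KP}. Maehara \cite{Mae} used linear algebra for a version of the intersection property with strict inequalities; see \cite[Section 4.1]{KP} for why that version does not suffice here. Matrices of squared distances and the centroid formula in Lemma~\ref{lemcen} are applied to related problems in \cite{Pol}. The acute angles of Lemma~\ref{lemac} occur, for $\R^3$, in the work of Perlstein and Pinchasi \cite{PP}. To our knowledge, the proofs of Lemmas~\ref{lemlink} and~\ref{lemcross} and the linear independence in Theorem~\ref{thind} are new.

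Section~\ref{sec2} contains the identity and its first consequences, and Section~\ref{sec3} the main theorem. Section~\ref{sec4}, on which nothing else depends, treats the spherical theorem of \cite{Kup}.

\section{Diameter graphs as seen from a clique}\label{sec2}

Let $G=(V,E)$ be a diameter graph in $\R^d$ and let $K=\{v_1,\dots,v_q\}$ be a clique. For $x\in\R^d$ put
$$m_i(x)=1-\|x-v_i\|^2,\qquad m(x)=(m_1(x),\dots,m_q(x)),\qquad \eps(x)=\sum_{i=1}^q m_i(x)-1.$$
Let $h(x)$ be the component of $x-v_1$ orthogonal to the affine hull of $K$. For $x\in V$ we have $0\le m_i(x)\le1$. Here $m_i(x)=0$ means that $x$ is adjacent to $v_i$, and $m_i(x)=1$ means that $x=v_i$. Both $\eps$ and $h$ vanish on $K$.

\begin{lem}\label{lemid}
For all $x,y\in\R^d$,
\begin{equation}\label{id}
1-\|x-y\|^2=\ip{m(x)}{m(y)}+2\ip{h(x)}{h(y)}-\frac{\eps(x)\eps(y)}{q}.
\end{equation}
\end{lem}

\begin{proof}
Put the origin at the centroid of $K$, so that $2\ip{v_i}{v_j}=\delta_{ij}-1/q$. Then
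$$\sum_i 4\ip{x}{v_i}\ip{y}{v_i}=2\ip xy-2\ip{h(x)}{h(y)}.$$
Indeed, both sides are bilinear, they agree for $x,y\in K$, and they vanish if $x$ or $y$ is orthogonal to all the $v_i$. With $\mu(x)=\frac{q+1}{2q}-\|x\|^2$ we have $m_i(x)=\mu(x)+2\ip{x}{v_i}$ and $\eps(x)=q\mu(x)-1$. So the right side of \eqref{id} equals
$$q\mu(x)\mu(y)+2\ip xy-\frac{(q\mu(x)-1)(q\mu(y)-1)}q=2\ip xy+\mu(x)+\mu(y)-\frac1q,$$
which is $1-\|x-y\|^2$.
\end{proof}

\begin{lem}\label{lemac}
Let $x,y\in V\setminus K$ and $i\ne j$. If $x$ is adjacent to all of $K\setminus\{v_i\}$ and $y$ is adjacent to all of $K\setminus\{v_j\}$, then $\ip{h(x)}{h(y)}>0$.
\end{lem}

\begin{proof}
Here $\ip{m(x)}{m(y)}=0$, while $\eps(x)=m_i(x)-1$ and $\eps(y)=m_j(y)-1$ are negative. The left side of \eqref{id} is nonnegative, and the claim follows.
\end{proof}

\begin{lem}\label{lemcen}
Any two $q$-cliques $A,B$ satisfy $\sum_{a\in A,\,b\in B}(1-\|a-b\|^2)\le q$.
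\end{lem}

\begin{proof}
Each clique has squared circumradius $\frac{q-1}{2q}$. If $c_A,c_B$ are the centroids, then $\sum_{a,b}\|a-b\|^2=q(q-1)+q^2\|c_A-c_B\|^2\ge q^2-q$.
\end{proof}

For $S\subset V$ let $e(S)$ and $t(S)$ be the numbers of edges and triangles inside $S$. We write $N(v)$ for the set of neighbors of $v$.

\begin{lem}\label{lemlink}
If $d=4$, $v\in V$ and $S\subset N(v)$, then $e(S)\le2|S|$.
\end{lem}

\begin{proof}
By induction on $|S|$ we may assume that every $x\in S$ has $d_x\ge3$ neighbors in $S$. Take $v$ as the origin. For $x\in S$, project $N(x)\cap S$ orthogonally to the three-dimensional space $x^\perp$, and let $C_x$ be the convex cone generated by the projections.

Let $xy$ be an edge in $S$, and define $h$ using the clique $\{v,x,y\}$. By Lemma~\ref{lemac},
\begin{equation}\label{acute}
\ip{h(y')}{h(x')}>0\quad\text{for }\ y'\in (N(x)\cap S)\setminus\{y\},\ \ x'\in (N(y)\cap S)\setminus\{x\}.
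\end{equation}
For any such $x'$, the functional $\ip{\cdot}{h(x')}$ vanishes on the generator of $C_x$ coming from $y$ and is positive on all the others. As this applies to every $y$, the cone $C_x$ cuts the unit sphere of $x^\perp$ in a convex polygon with exactly $d_x$ vertices, one for each $y$. Its angle $\theta(x,y)$ at the vertex $y$ is the angle of the planar cone generated by the vectors $h(y')$.

The dual of a planar cone of angle $\theta$ has angle $\pi-\theta$, so \eqref{acute} gives $\theta(x,y)+\theta(y,x)\le\pi$. The angles of a convex spherical $k$-gon add up to at least $(k-2)\pi$. Summing all the angles of all the polygons, we get
$$\pi\bigl(2e(S)-2|S|\bigr)=\sum_{x\in S}(d_x-2)\pi\le\pi e(S).\qedhere$$
\end{proof}

\begin{cor}\label{cor}
If a diameter graph in $\R^4$ has $n$ vertices, $e$ edges and $t$ triangles, then $3t\le4e$ and $e\le n^2/4+n$.
\end{cor}

\begin{proof}
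By Lemma~\ref{lemlink}, $3t=\sum_v e(N(v))\le2\sum_v\deg v=4e$. Next we use the standard count of \cite{NS}. An edge $uv$ lies in at least $\deg u+\deg v-n$ triangles, so
$$4e\ge3t\ge\sum_v(\deg v)^2-ne\ge4e^2/n-ne.\qedhere$$
\end{proof}

\section{Diameter graphs in $\R^4$}\label{sec3}

Let $C_1,C_2\subset\R^4$ be concentric circles in orthogonal planes, with radii satisfying $r_1^2+r_2^2=1$. Every point of $C_1$ is then at distance $1$ from every point of $C_2$. A finite subset of $C_1\cup C_2$ meeting both circles is called a \textit{Lenz configuration}. Put
$$F(n)=\max_{a\text{ odd}}\,a(n+1-a)=\frac{(n+1)^2}4-
\begin{cases}0,& n\equiv1\pmod4,\\ 1/4,& n\text{ even},\\ 1,& n\equiv3\pmod 4.\end{cases}$$
The functions called $F_2(n)$ and $F_3(n)$ in \cite{Kup} are $F(n)+1$ and $F(n)$. Thus the following statement contains the main theorem of that paper.

\begin{thm}\label{thmain}\leavevmode
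\begin{enumerate}
\item $D_4(2,n)=F(n)+1$ for all $n\ge45$.
\item $D_4(3,n)=F(n)$ for all sufficiently large $n$.
\item $D_4(4,n)=n$ for all $n\ge5$.
\end{enumerate}
In parts 1 and 2, the vertex set of every extremal graph is a Lenz configuration.
\end{thm}

Each part has its own subsection. The third uses only Lemmas~\ref{lemid}--\ref{lemcen} and can be read first.

\subsection{Number of edges}

We begin with two lemmas that also serve for triangles. The first is the computation for Lenz configurations from \cite{Sw2,Kup}.

\begin{lem}\label{lemlenz}
Among Lenz configurations of diameter $1$ with $n\ge8$ points, the largest number of edges is $F(n)+1$ and the largest number of triangles is $F(n)$.
\end{lem}

\begin{proof}
Let $C_1$ carry $a$ points and $C_2$ carry $b=n-a$ points, where $r_2\ge1/\sqrt2$. Any two points on $C_2$ subtend an angle of at most $\pi/2$. So these points lie on a half-circle, and only the two outermost ones can be adjacent.

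A point on $C_1$ has at most two neighbors on $C_1$. Suppose every point has two. Then the antipode of each point is the midpoint of an empty arc joining its two neighbors. These $a$ arcs are distinct and equally long, so the points form a regular polygon without antipodal vertices, and $a$ is odd. Hence $C_1$ carries at most $p$ edges, where $p=a$ for odd $a$ and $p=a-1$ for even $a$. In both cases $ab+p\le F(n)$; for even $a$ use $ab+p\le(n+1)^2/4-1$.

So there are at most $ab+p+1\le F(n)+1$ edges, and at most $pb+a\le ab+p\le F(n)$ triangles meet both circles. If $C_1$ contains a triangle, then $a=3$, since any further point of $C_1$ is too far from the opposite vertex. In that case there are at most $3n-5\le(n+1)^2/4-1$ triangles in all.

For equality, take an odd $a$ with $a(n+1-a)=F(n)$; then $3\le a\le n-2$. Inscribe in $C_1$ a regular $a$-gon of diameter $1$, so that $r_1\le1/\sqrt3$ and $r_2>1/2$. Put $b$ points on the shorter arc of $C_2$ cut off by a unit chord, two of them at its ends. This gives $ab+a+1$ edges and $ab+a$ triangles meeting both circles.
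\end{proof}

\begin{lem}\label{lemsplit}
Let a diameter graph in $\R^4$ have $n$ vertices and average degree $D\ge2$, and suppose that
$$\sigma:=\frac{D(D-1)(D-2)}{(n-1)(n-2)}>2.$$
Then there is a partition $V=U\cup W$ such that $U$ is a Lenz configuration, $|U|\ge\sigma+3$, and each vertex of $W$ has at most four neighbors in $U$.
\end{lem}

\begin{proof}
As in \cite{KST}, convexity gives $\sum_v\binom{\deg v}3\ge n\binom D3=\sigma\binom n3$. So some three vertices have at least $\sigma$ common neighbors. These three lie on a sphere, hence on a circle $C_1$. The points at distance $1$ from all three form a circle $C_2$ as in the definition of a Lenz configuration. Put $U=V\cap(C_1\cup C_2)$. A point at distance $1$ from three points of one circle lies on the other, so a vertex outside $U$ has at most two neighbors on each circle.
\end{proof}

Now let $n\ge45$, and let $G$ have $e\ge F(n)+1\ge(n+1)^2/4$ edges. Then $D>n/2+1$, so
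$$\sigma>\frac{n(n+2)}{8(n-1)}>\frac{n+3}8\ge6.$$
Lemma~\ref{lemsplit} gives a partition with $k=|U|\ge10$. Put $s=|W|$. By Lemma~\ref{lemlenz}, $e\le(k+1)^2/4+1+4s+e(W)$. Since $(n+1)^2=(k+1)^2+2(k+1)s+s^2$, this yields
$$0\le e-\frac{(n+1)^2}4\le1-\frac{3s}2-\frac{s^2}4+e(W).$$
For $s\ge3$ the right side is at most $1-s/2<0$ by Corollary~\ref{cor}. For $s=1,2$ it is negative because $e(W)\le s-1$. Thus $W=\emptyset$, and part~1 follows from Lemma~\ref{lemlenz}.

\subsection{Number of triangles}

Put $g(n)=D_4(3,n)-(n+1)^2/4$. By Lemma~\ref{lemlenz}, $g(n)\ge-1$ for $n\ge8$. An extremal graph therefore has at least $n^2/4$ triangles, and its average degree is at least $3n/8$ by Corollary~\ref{cor}. Since $(3/8)^3>1/20$, there is an $n_0\ge600$ such that for $n\ge n_0$ Lemma~\ref{lemsplit} gives a partition with $k=|U|\ge n/20$. Again put $s=|W|$.

At most $\binom42s=6s$ triangles have exactly one vertex in $W$. By Lemma~\ref{lemlink}, at most $\sum_{u\in U}2|N(u)\cap W|\le8s$ triangles have exactly one vertex in $U$. Hence
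$$D_4(3,n)\le F(k)+14s+t(W).$$
If $s=0$, then $g(n)\le0$. If $s\ge1$, then the equality $(k+1)^2+(s+1)^2-(n+1)^2=1-2ks$ gives
\begin{equation}\label{rec}
g(n)\le g(s)+\frac14-\frac{ks}2+14s\le g(s)-\Bigl(\frac n{40}-15\Bigr).
\end{equation}
By induction, $g$ never exceeds $C=\max\{0,g(1),\dots,g(n_0)\}$. Once $n>40(C+16)$, inequality \eqref{rec} would give $g(n)<-1$. So for large $n$ we have $W=\emptyset$, and part~2 follows from Lemma~\ref{lemlenz}.

\subsection{Schur's conjecture}

The dimension plays no role here, so let $G$ be a diameter graph in $\R^d$ with $d\ge2$. For a $d$-clique $K$ we regard $h$ as a real number, the signed distance from the hyperplane of $K$.

\begin{lem}\label{lemcross}
Let $K\ne L$ be $d$-cliques. Then $L\setminus K$ consists either of one vertex, with $h\ne0$, or of two vertices, one with $h>0$ and one with $h<0$.
\end{lem}

\begin{proof}
For distinct $y,z\in L$, identity \eqref{id} reads
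\begin{equation}\label{adj}
\ip{m(y)}{m(z)}+2h(y)h(z)=\frac{\eps(y)\eps(z)}d,
\end{equation}
and the first term is nonnegative. If $y\in L\setminus K$ and $\eps(y)\le0$, then $\|m(y)\|^2\le\max_im_i(y)<1$, so \eqref{id} with $x=y$ gives $2h(y)^2>\eps(y)^2/d$. In particular $h(y)\ne0$. If two distinct vertices $y,z\in L\setminus K$ both have $\eps\le0$, then $2|h(y)h(z)|>\eps(y)\eps(z)/d\ge2h(y)h(z)$. Therefore
\begin{equation}\label{opp}
\eps(y)\le0\ \text{ and }\ \eps(z)\le0\quad\Longrightarrow\quad h(y)h(z)<0.
\end{equation}

By Lemma~\ref{lemcen}, $\sum_{y\in L\setminus K}\eps(y)=\sum_{y\in L}\eps(y)\le0$. Let $w$ minimize $\eps$ on $L\setminus K$. Then $\eps(w)\le0$, and we may assume $h(w)<0$. Every other $z\in L\setminus K$ has $h(z)>0$. This follows from \eqref{opp} if $\eps(z)\le0$. If $\eps(z)>0$, then $\eps(w)<0$ and it follows from \eqref{adj}.

It remains to exclude $|L\setminus K|\ge3$, in which case $d\ge3$. Any two vertices $y,z\in L\setminus K$ other than $w$ have $h(y)h(z)>0$. By \eqref{adj} and \eqref{opp}, both have $\eps>0$. Fix such a $z$ and put
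$$Q=L\setminus\{w,z\},\qquad u=\sum_{y\in Q}m(y),\qquad \eta=\sum_{y\in Q}\eps(y)>0.$$
Since $h\ge0$ on $Q$, summing \eqref{adj} over $y\in Q$ gives
$$\ip{u}{m(z)}\le\frac{\eta\,\eps(z)}d.$$

On the other hand, the $d$ coordinates of $u$ add up to $d-2+\eta$. Any $d-2$ of them add up to at most $d-2$, by Lemma~\ref{lemcen} applied to $Q$ and $d-2$ vertices of $K$. So any two of them add up to at least $\eta$, and there is an index $j$ such that $u_i\ge\eta/2$ for all $i\ne j$. Also $\sum_{i\ne j}m_i(z)=1+\eps(z)-m_j(z)\ge\eps(z)$. Hence
$$\ip{u}{m(z)}\ge\frac{\eta\,\eps(z)}2,$$
which contradicts the previous bound because $d\ge3$.
\end{proof}

\begin{thm}\label{thind}
The incidence vectors of the $d$-cliques of a diameter graph in $\R^d$, $d\ge2$, are linearly independent in $\R^V$. In particular, there are at most $|V|$ such cliques.
\end{thm}

\begin{proof}
Fix a $d$-clique $K$. It suffices to find a function $f\colon V\to\R$ whose sum is $1$ over $K$ and $0$ over every other $d$-clique. Consider the $d$-cliques $(K\setminus\{v\})\cup\{x\}$ with $v\in K$ and $x\notin K$. We say that such a clique \textit{drops} $v$, and call it \textit{upper} if $h(x)>0$ and \textit{lower} if $h(x)<0$. By Lemma~\ref{lemcross}, it is one or the other.

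\textbf{Case 1:} one of the two kinds does not occur, say the lower. By Lemma~\ref{lemcross}, every $d$-clique other than $K$ has exactly one vertex with $h>0$, while $K$ has none. Take $f=1/d-1$ on the vertices with $h>0$ and $f=1/d$ on the rest.

\textbf{Case 2:} there are an upper clique $K^+$ and a lower clique $K^-$. Let $x$ and $y$ be their vertices outside $K$. By Lemma~\ref{lemac}, any upper clique and any lower clique drop the same vertex. So all upper and lower cliques drop one vertex $v$. We claim that $K$ is the only $d$-clique containing $v$, so that the indicator of $v$ can serve as $f$.

Suppose that $v\in L\ne K$. Then $L$ is neither upper nor lower, so it misses two vertices of $K\setminus\{v\}$. These lie in $K^+$, and $L$ misses at most two vertices of $K^+$ by Lemma~\ref{lemcross}. Hence $x\in L$, and likewise $y\in L$. Now $x$ and $y$ are adjacent to $v$, and so to all of $K$. Lemma~\ref{lemac} gives $h(x)h(y)>0$, a contradiction.
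\end{proof}

The bound is attained by a standard example. Take a regular unit simplex $v_1,\dots,v_{d+1}$ and the circle of points at distance $1$ from $v_1,\dots,v_{d-1}$. Add $n-d-1$ points on its shorter arc between $v_d$ and $v_{d+1}$. The diameter is still $1$, the simplex contains $d+1$ cliques of size $d$, and each new point gives one more. Thus $D_d(d,n)=n$ for $n>d$, and the case $d=4$ completes the proof of Theorem~\ref{thmain}.

\section{Diameter graphs on the three-dimensional sphere}\label{sec4}

For completeness we also prove the spherical result of \cite{Kup}.

\begin{thm}[{\cite[Theorem 2]{Kup}}]
Let $G$ be a diameter graph whose $n$ vertices lie on a sphere of radius $r>1/\sqrt2$ in $\R^4$. Then $G$ has at most $2n-2$ edges, it is $4$-colorable, and it has no two vertex-disjoint odd cycles.
\end{thm}

As in \cite{Kup}, we draw the double cover of $G$ by the method of Dol'nikov \cite{Dol} and Swanepoel \cite{Sw1}. What changes is that two inequalities replace the spherical geometry needed to justify the drawing.

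\begin{proof}
Delete vertices of degree at most $1$ as long as possible. If nothing remains, then $G$ is a forest and we are done. So assume that all degrees are at least $2$. Rescale the vertices to unit vectors. Then $\ip xy\ge c:=1-1/(2r^2)>0$ for all $x,y\in V$, with equality exactly on edges. Fix $x_0\in V$ and put $\bar x=x/\ip x{x_0}$. In the three-dimensional space $x_0^\perp$, let $R(x)$ be the set of combinations $\sum_{y\in N(x)}\lambda_y(\bar y-\bar x)$ with all $\lambda_y\ge0$ and not all zero.

Let $x\ne w$ be vertices. We have $\ip x{x-w}>0$, and $\ip y{x-w}\le0$ for $y\in N(x)$. So $\ip{\cdot}{x-w}$ is negative on $R(x)$ and, by symmetry, positive on $R(w)$. Thus the sets $R(x)$ are pairwise disjoint and do not contain $0$.

Let $P$ be the orthogonal projection onto $\{x,w\}^\perp$. We claim that
\begin{equation}\label{sph}
\ip{Py}{Pz}>0\quad\text{for }\ y\in N(x)\setminus\{w\},\ \ z\in N(w)\setminus\{x\}.
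\end{equation}
The numbers $\tau=\ip xw$, $p=\ip yw$ and $q=\ip zx$ lie in $[c,1)$. Inverting the Gram matrix of $x,w$ and using $\ip yz\ge c$, we get
$$(1-\tau^2)\ip{Py}{Pz}\ge c(1-\tau^2)-c(p+q)+\tau(c^2+pq)=:\varphi(p,q).$$
The function $\varphi$ is affine in each variable, and
\begin{gather*}
\varphi(c,c)=c(1-\tau)(1+\tau-2c)>0,\qquad \varphi(1,1)=(\tau-c)(1-c\tau)\ge0,\\
\varphi(c,1)=\varphi(1,c)=c(1-\tau)(\tau-c)\ge0.
\end{gather*}
So $\varphi>0$ on $[c,1)^2$, which proves \eqref{sph}.

Now suppose that $\sum\lambda_y(\bar y-\bar x)=-\sum\mu_z(\bar z-\bar w)$ is a common point of $R(x)$ and $-R(w)$. Then $x\ne w$, since $0\notin R(x)$. Applying $P$, we obtain a vector
$$u=\sum_{y\ne w}\lambda_yP\bar y=-\sum_{z\ne x}\mu_zP\bar z.$$
By \eqref{sph}, $\ip uu\le0$, so $u=0$. Pairing the first sum with $Pz$ for some $z\in N(w)\setminus\{x\}$ shows that $\lambda_y=0$ for all $y\ne w$. Hence $xw$ is an edge and the common point lies on the ray of $\bar w-\bar x$. Conversely, for an edge $xw$ this ray lies in $-R(w)$. So the same argument shows that it is an extreme ray of $R(x)$ containing no other generator.

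On the unit sphere of $x_0^\perp$, each $R(x)$ therefore cuts out a convex polygon (an arc if $\deg x=2$) with one vertex for each neighbor of $x$. These polygons and their antipodes are disjoint, except that $R(x)$ and $-R(w)$ share one vertex whenever $xw$ is an edge. Join a relatively interior point of each polygon to its vertices, symmetrically about the origin. The result is a centrally symmetric drawing, without crossings, of the bipartite double cover of $G$.

Euler's formula gives $2|E|\le4n-4$. Applied to subgraphs, this bound shows that each of them has a vertex of degree at most $3$, so $G$ is $4$-colorable. Finally, an odd cycle lifts to a centrally symmetric simple closed curve. The antipodal map has no fixed point, so it exchanges the two discs bounded by this curve. Any other such curve must therefore meet it, and the two cycles share a vertex.
\end{proof}

\end{document}
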